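\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dom}{\mathbf{d}}
\newcommand{\ran}{\mathbf{r}}
\newcommand{\GG}{\mathcal{G}}

\begin{document}

\title[Graph inverse semigroups]{Graph inverse semigroups:\\ short proofs of their characterization and completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jones and Lawson characterized graph inverse semigroups, completed them to Cuntz-Krieger semigroups, and identified the completions with the ample semigroups of graph groupoids.
We give short, self-contained proofs of all three theorems.
The first comes from a single induction on a forest.
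The other two come from a single lemma on saturated order ideals, and the universal property is obtained for arbitrary directed graphs.
\end{abstract}
\maketitle

\section{Introduction}

Graph inverse semigroups are among the simplest objects connecting semigroup theory with \'etale groupoids and $C^{\ast}$-algebras.
The purpose of this paper is to simplify the proofs of their basic structure theory.
The prototype is the polycyclic monoid of Nivat and Perrot \cite{NP}, whose non-zero elements are formal quotients $xy^{-1}$ of words.
Taking $x$ and $y$ to be paths in a directed graph $G$ gives the semigroup $P_{G}$, which goes back to Ash and Hall \cite{AH}.
Its relation to the groupoid of the graph \cite{KPRR} was worked out by Paterson \cite{Pat} and Lenz \cite{Lenz}.
Jones and Lawson \cite{JL} proved three main theorems about it:
the semigroups $P_{G}$ have an abstract characterization;
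each has a universal completion $CK_{G}$ in which the Cuntz-Krieger relations hold;
and $CK_{G}$ consists of the compact-open bisections of the groupoid.
We prove the first as Theorem~\ref{the:one}, and the other two together as Theorem~\ref{the:two}.
No result of \cite{JL} is used.

The characterization is obtained in \cite{JL} from a correspondence between certain left cancellative categories and certain inverse categories, a passage from these to semigroups, and a characterization of free categories.
The closest earlier argument to ours is that of Du Preez, Grimley, Lira, Milan and Ramamurthy \cite[Section~3]{DGLMR}, who study Morita equivalence.
They read off a graph from the covering relation on idempotents, and prove in turn that idempotents come from paths, that paths multiply correctly, and that the paths are unique.
We use their graph and their comparison map.
The saving is that paths and idempotents are compared as forests.
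One induction then gives existence, uniqueness and the order together, and the multiplication rule can be read off.

The completion is built in \cite{JL} as the quotient of a semigroup of order ideals by the Lenz arrow relation.
Its universal property rests on reducing arbitrary covers to the Cuntz-Krieger relations, and further arguments identify the quotient with semigroups of partial bijections and of bisections.
Lawson and Vdovina \cite{LV} later treated arbitrary inverse semigroups by non-commutative Stone duality.
To apply their theorem to a graph, one must still carry out the reduction of covers and compute the tight groupoid.
See \cite[Section~4.2]{CHLP} for a recent version of the reduction in Leavitt path algebras, and \cite{Taylor} for an account of a related universal property of the groupoid, due to de Castro and Meyer.

We start from the bisections and verify the universal property directly, with no covers, congruences, filters or duality.
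The one step that is not formal is Lemma~\ref{le:key}, which gives both compactness of the basic open sets and the universal property.
Its proof is the classical argument for K\"onig's lemma.
The same idea is used to show that the Cantor locale has enough points \cite{FG}, and our saturated order ideals are modelled on the saturated hereditary sets of vertices of \cite{BPRS}.

Only the elementary theory of inverse semigroups is needed, for which we refer to \cite{Law}.
Every inverse semigroup has a zero, and $\leq$ is its natural partial order.
Idempotents $e$ and $f$ are $\mathscr{D}$-related when $e = s^{-1}s$ and $f = ss^{-1}$ for some $s$.
An inverse semigroup is {\em combinatorial} if each element $s$ is determined by the pair $(ss^{-1},s^{-1}s)$.

\section{The characterization theorem}

Following \cite{JL}, we call an inverse semigroup a {\em proper Perrot semigroup} if it has these properties.
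\begin{description}
\item[{\rm (P1)}] Two idempotents with a non-zero product are comparable.
\item[{\rm (P2)}] Only finitely many idempotents lie above a given non-zero idempotent.
\item[{\rm (P3)}] Exactly one maximal idempotent lies above a given non-zero idempotent.
\item[{\rm (P4)}] There is exactly one maximal idempotent in each non-zero $\mathscr{D}$-class.
\end{description}

\begin{theorem}[{\cite[Theorem~2.1]{JL}}]\label{the:one}
An inverse semigroup is isomorphic to $P_{G}$ for some directed graph $G$ if and only if it is a proper Perrot semigroup and is combinatorial.
\end{theorem}

Section~2.1 fixes notation, and the proof is in Section~2.2.

\subsection{Paths and forests}

In a directed graph $G$, each edge $a$ has a {\em domain} vertex $\dom(a)$ and a {\em range} vertex $\ran(a)$.
No finiteness is assumed.
A {\em path} of length $|x| = n \geq 1$ is a sequence of edges $x = a_{1} \ldots a_{n}$ with $\dom(a_{i}) = \ran(a_{i+1})$, and we put $\ran(x) = \ran(a_{1})$ and $\dom(x) = \dom(a_{n})$.
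A vertex is a path of length $0$, and is its own domain and range.
The concatenation $xz$ is defined when $\dom(x) = \ran(z)$, and $x$ is then a {\em prefix} of $xz$.

The {\em graph inverse semigroup} $P_{G}$ consists of a zero and the symbols $xy^{-1}$, where $x$ and $y$ are paths with $\dom(x) = \dom(y)$.
The product is
\begin{equation}\label{eq:product}
xy^{-1} \cdot pq^{-1} =
\begin{cases}
(xz)q^{-1} & \text{if } p = yz,\\
x(qz)^{-1} & \text{if } y = pz,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
We identify a vertex $v$ with $vv^{-1}$.
The non-zero idempotents are the elements $xx^{-1}$.
If $s = xy^{-1}$ then $s^{-1} = yx^{-1}$, $ss^{-1} = xx^{-1}$ and $s^{-1}s = yy^{-1}$, and the non-zero elements below $s$ are the elements
$$s|_{z} = (xz)(yz)^{-1}, \qquad \text{where } \ran(z) = \dom(x).$$

A {\em forest} is a poset in which the elements above any given element form a finite chain.
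Its maximal elements are its {\em roots}.
Any other element lies immediately below a unique element, its {\em parent}, of which it is a {\em child}.
The {\em depth} of an element is the number of elements strictly above it.
The paths in $G$ form a forest when each path is placed below its prefixes.
The roots are the vertices, and the children of $x$ are the paths $xa$ with $a$ an edge.

\begin{lemma}\label{le:forest}
Suppose that a map between forests takes the roots bijectively to the roots, and the children of each element bijectively to the children of its image.
Then it is an order isomorphism.
\end{lemma}
\begin{proof}
The elements of depth $n+1$ are partitioned according to their parents, which have depth $n$.
By induction, the map is a bijection at each depth.
It commutes with taking parents, and the elements strictly above a given one are its iterated parents.
\end{proof}

\subsection{Proof of the characterization}

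In $P_{G}$, the map $x \mapsto xx^{-1}$ identifies the forest of paths with the poset of non-zero idempotents, and incomparable idempotents have product zero.
This gives (P1)--(P3), the maximal idempotents being the vertices.
The formulas for $ss^{-1}$ and $s^{-1}s$ show that $P_{G}$ is combinatorial, and that $xx^{-1} \mathrel{\mathscr{D}} yy^{-1}$ if and only if $\dom(x) = \dom(y)$.
This gives (P4).

Conversely, let $S$ be a combinatorial proper Perrot semigroup.
By (P1) and (P2), its non-zero idempotents form a forest $F$ in which incomparable elements have product zero.

\smallskip\noindent
{\em The graph.}
The vertices of $G$ are the roots of $F$.
The edges are the elements $a \in S$ such that $a^{-1}a$ is a root and $aa^{-1}$ is a child of a root.
We let $\dom(a) = a^{-1}a$, and let $\ran(a)$ be the parent of $aa^{-1}$.
Since (P4) holds and $S$ is combinatorial, each child of a root equals $aa^{-1}$ for exactly one edge $a$.

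Let $\bar{x} \in S$ be the product of the edges of a path $x$, with $\bar{v} = v$ for a vertex $v$.
From $\ran(a)a = a = a\,\dom(a)$ we get $\overline{xz} = \bar{x}\bar{z}$ and, cancelling one edge at a time,
\begin{equation}\label{eq:domain}
\bar{x}^{-1}\bar{x} = \dom(x).
\end{equation}

\smallskip\noindent
{\em The idempotents.}
Put $\varepsilon(x) = \bar{x}\bar{x}^{-1} \in F$.
By \eqref{eq:domain}, conjugation $e \mapsto \bar{x}e\bar{x}^{-1}$ is an order isomorphism from the idempotents below $\dom(x)$ to those below $\varepsilon(x)$, with inverse $e \mapsto \bar{x}^{-1}e\bar{x}$.
It takes the children $aa^{-1}$ of $\dom(x)$ to the elements $\varepsilon(xa)$.
These are therefore the children of $\varepsilon(x)$, each occurring once.
As $\varepsilon$ fixes the vertices, Lemma~\ref{le:forest} shows that $\varepsilon$ is an order isomorphism from the forest of paths onto $F$.

\smallskip\noindent
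{\em The isomorphism.}
Define $\phi \colon P_{G} \rightarrow S$ by $\phi(0) = 0$ and $\phi(xy^{-1}) = \bar{x}\bar{y}^{-1}$.
By \eqref{eq:domain}, the element $s = \bar{x}\bar{y}^{-1}$ satisfies
\begin{equation}\label{eq:ends}
ss^{-1} = \varepsilon(x), \qquad s^{-1}s = \varepsilon(y),
\end{equation}
so $\phi$ is injective.
Given any non-zero $s \in S$, define paths $x$ and $y$ by \eqref{eq:ends}.
Then $\dom(x) \mathrel{\mathscr{D}} \varepsilon(x) \mathrel{\mathscr{D}} \varepsilon(y) \mathrel{\mathscr{D}} \dom(y)$, so $\dom(x) = \dom(y)$ by (P4).
Since $S$ is combinatorial, $s = \phi(xy^{-1})$.
Thus $\phi$ is a bijection.

By \eqref{eq:domain} again, $\bar{y}^{-1}\bar{p}$ equals $\bar{z}$ if $p = yz$, and equals $\bar{z}^{-1}$ if $y = pz$.
In the remaining case $\varepsilon(y)$ and $\varepsilon(p)$ are incomparable, so $\bar{y}^{-1}\bar{p} = \bar{y}^{-1}\varepsilon(y)\varepsilon(p)\bar{p} = 0$.
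These are the three cases of \eqref{eq:product}, so $\phi$ is a homomorphism.
\qed

\section{Completion: the Cuntz-Krieger semigroups}

A subset $A$ of an inverse semigroup is {\em compatible} if $A^{-1}A$ and $AA^{-1}$ consist of idempotents.
Elements $s$ and $t$ are {\em orthogonal} if $s^{-1}t = st^{-1} = 0$.
The semigroup is {\em distributive} if its finite non-empty compatible subsets have joins, over which multiplication distributes.
Homomorphisms {\em of distributive inverse semigroups} are required to preserve these joins.
A distributive inverse semigroup is {\em Boolean} if its idempotents form a generalized Boolean algebra.
An inverse semigroup with binary meets is a {\em $\wedge$-semigroup}.

Let $G$ be any directed graph.
The {\em in-degree} of a vertex is the number of edges with that range, and the vertex is {\em regular} if this number is finite and non-zero.
A homomorphism $\theta$ from $P_{G}$ to a distributive inverse semigroup is a {\em Cuntz-Krieger homomorphism} if
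\begin{equation}\label{eq:CK}
\theta(v) = \bigvee_{\ran(a) = v} \theta(aa^{-1}) \qquad \text{for every regular vertex } v.
\end{equation}
The {\em Cuntz-Krieger semigroup} $CK_{G}$ is the target of a universal such homomorphism, and so is unique up to isomorphism.
Under the standing hypothesis of \cite[Section~3]{JL}, that in-degrees are finite and at least $2$, every vertex is regular.
As usual, no relation is imposed at a vertex of in-degree $0$, since it would identify that vertex with zero.
We shall construct $CK_{G}$ from the groupoid of the graph.

\subsection{The groupoid of a graph}

A {\em boundary path} is either an infinite path $a_{1}a_{2}\ldots$ or a finite path whose domain is not regular.
Prefixes are always finite, and may have length $0$.
The set $\partial G$ of boundary paths is closed under attaching and removing prefixes.
Every vertex is the range of a boundary path, because we can keep appending edges for as long as the domain is regular.

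Regard $\partial G \times \mathbb{Z} \times \partial G$ as a groupoid with product
$$(w,k,w')(w',l,w'') = (w,k+l,w'').$$
For $s = xy^{-1}$ and $w \in \partial G$ with $\ran(w) = \dom(x)$, put
$$[s,w] = (xw,\, |y|-|x|,\, yw).$$
Let $Z(s)$ be the non-empty set of all these $[s,w]$, and let $Z(0) = \emptyset$.
For $A \subseteq P_{G}$, write $Z(A) = \bigcup_{s \in A} Z(s)$.

A subset $U$ of a groupoid is a {\em bisection} if $U^{-1}U$ and $UU^{-1}$ consist of identities.
Recall that the bisections form an inverse semigroup under multiplication of subsets.
Its order is inclusion, and a family of bisections is compatible precisely when its union is a bisection.
Disjoint compatible bisections are orthogonal.

\begin{lemma}\label{le:basic}
Let $s = xy^{-1}$ and $t = pq^{-1}$ belong to $P_{G}$.
\begin{enumerate}
\item $Z(s)Z(t) = Z(st)$ and $Z(s)^{-1} = Z(s^{-1})$.
\item $Z(s)$ consists of identities if and only if $s$ is idempotent.
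Hence $Z(A)$ is a bisection if and only if $A$ is compatible.
\item If $t \leq s$ then $Z(t) \subseteq Z(s)$.
If $\dom(x)$ is regular then $Z(s)$ is the union of the sets $Z(s|_{a})$ over the edges $a$ with range $\dom(x)$.
\item If $[s,w] \in Z(t)$ then $s$ and $t$ are comparable, and $s|_{z} \leq t$ for some prefix $z$ of $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The product $[s,w][t,w']$ is defined when $yw = pw'$, and this requires one of $y$ and $p$ to be a prefix of the other.
If $p = yz$, the condition reads $w = zw'$ and the product is $[st,w']$.
If $y = pz$, it reads $w' = zw$ and the product is $[st,w]$.
The formula for inverses is clear.

(2) The triple $[s,w]$ is an identity when $|x| = |y|$ and $xw = yw$, that is, when $x = y$.
For the second claim, apply this to $Z(A)^{-1}Z(A) = Z(A^{-1}A)$ and $Z(A)Z(A)^{-1} = Z(AA^{-1})$.

(3) We have $[s|_{z},w] = [s,zw]$, and a boundary path with regular range has a first edge.

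(4) Suppose that $[s,w] = [t,w']$.
Then $xw = pw'$ and $yw = qw'$, and $|p|-|x| = |q|-|y|$.
Call this integer $n$.
If $n \geq 0$ then $t = s|_{z}$, where $z$ is the prefix of $w$ of length $n$.
If $n < 0$ then $s \leq t$ by symmetry, and we take $z$ of length $0$.
\end{proof}

By (1), the set $\GG = Z(P_{G})$ is a groupoid.
By (3) and (4), any two of the sets $Z(s)$ are nested or disjoint, so they form a basis for a topology on $\GG$.
When all vertices are regular, $\partial G$ is the set of infinite paths and $\GG$ is the \'etale groupoid of \cite{KPRR} used in \cite{JL}.
Its {\em ample semigroup} is the set of its compact-open bisections, which we denote by $\mathsf{B}(\GG)$ for every $G$.

\subsection{Saturated order ideals}

An {\em order ideal} is a non-empty, downward closed subset.
Call an order ideal $I$ of $P_{G}$ {\em saturated} if it contains $s = xy^{-1}$ whenever $\dom(x)$ is regular and $s|_{a} \in I$ for all edges $a$ with range $\dom(x)$.

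\begin{lemma}\label{le:key}
If $I$ is a saturated order ideal and $Z(s) \subseteq Z(I)$, then $s \in I$.
\end{lemma}
\begin{proof}
Suppose that $s \notin I$.
Then $s \neq 0$, say $s = xy^{-1}$.
Whenever $s|_{z} \notin I$ and $\dom(z)$ is regular, saturation provides an edge $a$ with $s|_{za} \notin I$.
Start from $z = \dom(x)$ and repeat this step for as long as $\dom(z)$ is regular.
The result is a boundary path $w$ such that $s|_{z} \notin I$ for every prefix $z$ of $w$.
But $[s,w] \in Z(t)$ for some $t \in I$, so $s|_{z} \leq t$ for one of these prefixes by Lemma~\ref{le:basic}(4).
This is a contradiction.
\end{proof}

\begin{lemma}\label{le:compact}
The elements of $\mathsf{B}(\GG)$ are the sets $Z(A)$ with $A$ finite, non-empty and compatible.
\end{lemma}
\begin{proof}
Let $\mathcal{U}$ be a family of open sets whose union contains $Z(s)$.
Let $I$ consist of those $t$ for which $Z(t)$ lies in the union of finitely many members of $\mathcal{U}$.
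This is a saturated order ideal by Lemma~\ref{le:basic}(3).
Each point of $Z(s)$ has a basic neighbourhood inside a member of $\mathcal{U}$, so $Z(s) \subseteq Z(I)$, and hence $s \in I$.
Thus the basic open sets are compact, and the compact-open sets are their finite unions.
Now apply Lemma~\ref{le:basic}(2).
\end{proof}

\subsection{The Cuntz-Krieger semigroup and the ample semigroup}

Parts (1) and (2) of the next theorem say that $CK_{G}$ exists and is $\mathsf{B}(\GG)$.
The theorem therefore contains both \cite[Theorem~3.14]{JL} and \cite[Theorem~3.22]{JL}.

\begin{theorem}\label{the:two}
Let $G$ be a directed graph.
\begin{enumerate}
\item $\mathsf{B}(\GG)$ is a distributive inverse $\wedge$-semigroup, and $Z \colon P_{G} \rightarrow \mathsf{B}(\GG)$ is a Cuntz-Krieger homomorphism.
Every element of $\mathsf{B}(\GG)$ is the join of a finite non-empty family of pairwise orthogonal elements $Z(s)$.
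\item Every Cuntz-Krieger homomorphism $\theta \colon P_{G} \rightarrow T$ factors as $\bar{\theta}Z$ for exactly one homomorphism $\bar{\theta} \colon \mathsf{B}(\GG) \rightarrow T$ of distributive inverse semigroups.
\item $Z$ is injective if and only if no vertex has in-degree $1$.
\item If all in-degrees are finite, then each compact-open subset of $\GG$ is closed and $\mathsf{B}(\GG)$ is Boolean.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Lemmas~\ref{le:basic} and~\ref{le:compact}, $\mathsf{B}(\GG)$ is closed under products, inverses, binary intersections and finite compatible unions.
Products distribute over unions, so it is a distributive inverse $\wedge$-semigroup.
Lemma~\ref{le:basic}(1) says that $Z$ is a homomorphism, and \eqref{eq:CK} is the case $s = v$ of Lemma~\ref{le:basic}(3).
An element $Z(A)$ is unchanged if we keep only the maximal elements of the finite set $A$.
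The remaining sets $Z(s)$ are pairwise disjoint, and so orthogonal.

(2) By Lemma~\ref{le:compact}, the only possible definition is
$$\bar{\theta}(Z(A)) = \bigvee \theta(A) \qquad (A \text{ finite, non-empty and compatible}).$$
The join exists because $\theta(A)$ is compatible.
Call it $c$.
We must show that $c$ depends only on the set $Z(A)$.

Let $s = xy^{-1}$ with $v = \dom(x)$ regular.
Multiplying \eqref{eq:CK} on the left by $\theta(xv^{-1})$ and on the right by $\theta(vy^{-1})$ gives $\theta(s) = \bigvee_{a} \theta(s|_{a})$.
Therefore the order ideal $\{s \colon \theta(s) \leq c\}$, which contains $A$, is saturated.
By Lemma~\ref{le:key}, $Z(s) \subseteq Z(A)$ implies $\theta(s) \leq c$.
So $c$ is the least upper bound of $\{\theta(s) \colon Z(s) \subseteq Z(A)\}$, and $\bar{\theta}$ is well defined.

Clearly $\bar{\theta}Z = \theta$.
The map $\bar{\theta}$ preserves compatible joins because $Z(A) \cup Z(B) = Z(A \cup B)$.
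It preserves products because $Z(A)Z(B) = Z(AB)$ and $T$ is distributive.

(3) If $a$ is the only edge with range $v$, then $Z(v) = Z(aa^{-1})$.
Conversely, suppose that $Z(s) = Z(t)$ with $s \neq t$.
Then $s$ and $t$ are non-zero and comparable, say $t = s|_{az}$ with $a$ an edge.
If $b \neq a$ were an edge with the same range as $a$, then $Z(s|_{b})$ would be a non-empty subset of $Z(s)$ disjoint from $Z(t)$.
So $\ran(a)$ has in-degree $1$.

(4) Let $t \neq 0$ and $[s,w] \notin Z(t)$.
We find a neighbourhood of $[s,w]$ that misses $Z(t)$.
If $s$ and $t$ are incomparable, take $Z(s)$.
Otherwise $t = s|_{z}$, where $z$ is not a prefix of $w$.
Nor is $w$ a proper prefix of $z$, since the domain of a finite boundary path now has in-degree $0$.
So $w$ has a prefix $z'$ incomparable with $z$, and we take $Z(s|_{z'})$.
Thus each $Z(t)$ is closed, and hence so is each compact-open set.
It follows that the idempotents of $\mathsf{B}(\GG)$, which are the compact-open sets of identities, are closed under differences as well as unions and intersections.
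They therefore form a generalized Boolean algebra.
\end{proof}

\begin{remark}
The hypothesis in (4) is needed.
If $v$ has infinite in-degree, then $Z(v)$ is the only basic open set containing $(v,0,v)$.
So $Z(v) \setminus Z(aa^{-1})$ is not open for any edge $a$ with range $v$, and $\mathsf{B}(\GG)$ is not Boolean.
For such graphs our topology is coarser than the Hausdorff topology of \cite{Pat}.
\end{remark}

\subsection{Two other descriptions}

The main theorems are now proved.
For completeness, we recover the other two models of $CK_{G}$ given in \cite{JL}.

The first is by partial bijections.
An element $U \in \mathsf{B}(\GG)$ defines a partial bijection $f_{U}$ of $\partial G$, which sends $w'$ to $w$ whenever $(w,k,w') \in U$.
In particular, $f_{Z(xy^{-1})}$ is the map $yw \mapsto xw$.
Let $O_{G}$ be the set of unions of finite non-empty families of pairwise orthogonal maps $f_{Z(s)}$.
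The next result, together with Theorem~\ref{the:two}(4), contains \cite[Theorem~3.19]{JL}.

\begin{proposition}
If no vertex has in-degree $1$, then $U \mapsto f_{U}$ is an isomorphism from $\mathsf{B}(\GG)$ onto $O_{G}$.
\end{proposition}
\begin{proof}
The map preserves products and unions, and $f_{U}$ is empty only when $U$ is.
So it preserves and reflects orthogonality, and its image is $O_{G}$ by Theorem~\ref{the:two}(1).

Suppose that $f_{U} = f_{V}$, and let $Z(xy^{-1}) \subseteq U^{-1}V$.
Then $xw = yw$ for every boundary path $w$ with range $\dom(x)$.
If $x \neq y$, we may assume that $y = xaz$ with $a$ an edge, and then every such $w$ begins with $a$.
This is impossible, because a second edge has range $\dom(x)$.
Hence $U^{-1}V$ consists of identities.
For each $g \in V$ there is $h \in U$ with the same first and last coordinates.
Then $h^{-1}g$ is an identity, so $g = h$.
Thus $V \subseteq U$, and equality follows by symmetry.
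\end{proof}

The second model is the one by which $CK_{G}$ is constructed in \cite{JL}.
Let $A^{\downarrow}$ be the order ideal generated by $A$.
The ideals $A^{\downarrow}$ with $A$ finite, non-empty and compatible form a semigroup $\mathsf{D}(P_{G})$ under multiplication of subsets.
Write $A \rightarrow B$ if every non-zero element of $A^{\downarrow}$ lies above a non-zero element of $B^{\downarrow}$.
Jones and Lawson identify $A^{\downarrow}$ with $B^{\downarrow}$ when $A \rightarrow B$ and $B \rightarrow A$.

\begin{proposition}
If all in-degrees are finite, then $A^{\downarrow} \mapsto Z(A)$ induces an isomorphism from this quotient of $\mathsf{D}(P_{G})$ onto $\mathsf{B}(\GG)$.
\end{proposition}
\begin{proof}
Since $Z(A^{\downarrow}) = Z(A)$, Lemmas~\ref{le:basic} and~\ref{le:compact} show that the map is a well-defined surjective homomorphism.
It remains to check that $A \rightarrow B$ if and only if $Z(A) \subseteq Z(B)$.
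The non-empty basic open sets $Z(t)$ with $t \in A^{\downarrow}$ form a basis for the open set $Z(A)$.
By Lemma~\ref{le:basic}(3) and (4), such a set meets $Z(B)$ precisely when $t$ lies above a non-zero element of $B^{\downarrow}$.
So $A \rightarrow B$ says that $Z(A)$ lies in the closure of $Z(B)$, and $Z(B)$ is closed by Theorem~\ref{the:two}(4).
\end{proof}

\end{document}
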